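\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\kk}{\overline{K}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{On the classification of toroidal compactifications with $3\overline{c}_{2}=\overline{c}^{2}_{1}\leq 9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the cusped complex hyperbolic surfaces which have a smooth toroidal compactification and whose volume is at most that of a fake projective plane. There are $5$, $10$ and $29$ of them with Euler number $1$, $2$ and $3$ respectively. Exactly one of these compactifications is a ruled surface. The others are birational to Abelian or bi-elliptic surfaces.
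\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A smooth compact quotient of the unit ball in $\cc^2$ has Euler number at least three. The best known surfaces attaining this bound are the fake projective planes, enumerated by Prasad--Yeung \cite{PY} and Cartwright--Steger \cite{CS}. Once cusps are allowed, the Euler numbers one and two occur as well. One would like to list the cusped ball quotients which are no larger than a fake projective plane.

For surfaces with a smooth toroidal compactification, the first step was taken by Di Cerbo \cite{DiC}. He showed that Hirzebruch's example \cite{Hir} is the only one with Euler number one which is not birational to a bi-elliptic surface. Di Cerbo and Stover \cite{DS1} completed the case of Euler number one, where there are five surfaces. Examples with Euler number two or three can be found in \cite{Hir,Hol2,DS2,DS3}, but to our knowledge no classification was available beyond Euler number one.

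In this paper we classify the smooth toroidal compactifications with Euler number at most three. The proof does not use \cite{DiC} or \cite{DS1}, and it needs no computer. The Kodaira--Enriques classification, which is the main tool of those papers, is used here mostly to obtain one linear equation for the cusps. We then solve this equation inside the arithmetic groups that can contain the lattice.

The paper is organized as follows. Section \ref{prelim} fixes the notation and states the results. In Section \ref{arith} we show that the lattice is arithmetic and defined over $\qq(\sqrt{-3})$ or $\qq(i)$. In Section \ref{widths} we reduce the widths of its cusps to four possibilities. Section \ref{nonzero} excludes one of them and shows that another gives a unique ruled surface. The remaining two give surfaces of Kodaira dimension zero, which are counted in Section \ref{zero}.

\subsection{Preliminaries and main results}\label{prelim}

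Let $\mathcal{H}^2$ be the ball, and let $\Gamma\subset\mathrm{PU}(2,1)$ be a torsion free non-uniform lattice whose parabolic elements are unipotent. Then $\mathcal{H}^2/\Gamma=X\setminus D$, where $X$ is a smooth projective surface and $D=\sum D_i$ is a union of disjoint elliptic curves \cite{AMRT,Mok}. We call $(X,D)$ a \emph{toroidal compactification}. Such pairs are counted up to biholomorphism, which is the same as counting the lattices up to conjugacy.

By a \emph{cusp} we mean a parabolic fixed point, so the $\Gamma$-orbits of cusps correspond to the curves $D_i$. The stabilizer $\Gamma_\xi$ of a cusp is a lattice in the Heisenberg group. Its center is generated by a loop around $D_i$, and its commutator subgroup has index $d_i=-D_i^2$ in the center. We write $\kk=K_X+D$ and $n=\overline{c}_2=c_2(X)$. By adjunction and proportionality \cite{Mum},
\[
\kk\cdot D_i=0,\qquad \overline{c}_1^2=\kk^2=3n .
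\]

\begin{main}\label{primo}
There are exactly $44$ toroidal compactifications with $3\overline{c}_2=\overline{c}_1^2\leq9$. According to the minimal model of $X$, they are distributed as follows.
\[
\begin{array}{c|ccc|c}
\overline{c}_2&\text{Abelian}&\text{bi-elliptic}&\text{ruled}&\text{total}\\ \hline
1&1&4&0&5\\
2&2&8&0&10\\
3&5&23&1&29
\end{array}
\]
The ruled surface has an elliptic base, and its boundary consists of four curves with self-intersections $-1,-2,-3,-6$.
\end{main}

The first row is the theorem of \cite{DS1}. All $44$ surfaces are constructed explicitly, and the construction has the following consequence.

\begin{main}\label{secondo}
The lattices in Theorem \ref{primo} are arithmetic. Of these, $38$ are defined over $\qq(\sqrt{-3})$ and $6$ over $\qq(i)$. The pairs $(X,D)$ fall into exactly three classes under the relation of having a common finite \'etale cover. In all cases $D$ is disconnected.
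\end{main}

From now on we assume $n\leq3$.

\section{Arithmeticity}\label{arith}

We begin with the restrictions that come from the classification of surfaces \cite[Ch.~VI]{BHPV}.

\begin{lemma}\label{geography}
We have $\sum d_i=4n$. Moreover, $X$ is either ruled over an elliptic curve, or obtained from an Abelian or bi-elliptic surface by $n$ blow ups.
\end{lemma}

\begin{proof}
Since $K_X^2=3n-\sum d_i$, Noether's formula gives $12\chi(\oo_X)=4n-\sum d_i<12$. A surface with $\chi(\oo_X)<0$ is ruled over a curve of genus at least two, so it contains no elliptic curve. Hence $\chi(\oo_X)=0$, and it only remains to exclude $\kappa(X)=1$.

In that case $X$ has an elliptic fibration over a curve of genus $g$, with multiple fibers of multiplicities $m_j$ satisfying $2g-2+\sum(1-1/m_j)>0$. By the Hurwitz formula no $D_i$ dominates the base. A general fiber is then an elliptic curve in $\mathcal{H}^2/\Gamma$, which is impossible.
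\end{proof}

Next we compare $\Gamma$ with its Galois conjugates. Chern numbers of such conjugates were used as commensurability invariants by Kappes and M\"oller \cite{KM}.

\begin{proposition}\label{arithmetic}
The lattice $\Gamma$ is arithmetic.
\end{proposition}

\begin{proof}
We use the following theorem of Baldi and Ullmo \cite[\S1.3]{BU}. The adjoint traces of $\Gamma$ are integers in a totally real field, and the sum of the Galois conjugates of the adjoint local system underlies a polarized integral variation of Hodge structure. Its period map has one component for each conjugate. Thus for $\sigma\in\mathrm{Aut}(\cc)$ there is a holomorphic horizontal map $\varphi$, equivariant for $\gamma\mapsto\gamma^\sigma$, from $\mathcal{H}^2$ to a flag domain with compact stabilizers of a real form of $\mathrm{PGL}_3(\cc)$. It suffices to show that every $\sigma$ fixes the adjoint traces.

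Near $D_i$ choose Siegel coordinates $(w,z)$ in which the center of $\Gamma_\xi$ is generated by $w\mapsto w+1$. Then $q=e^{2\pi iw}$ and $z$ are local coordinates on $X$, and $D_i=\{q=0\}$. Choose a basis in which $\Gamma_\xi^\sigma$ is upper unitriangular and the central generator is $\exp E_{13}$. By the nilpotent orbit theorem \cite{Sch}, $\exp(-wE_{13})\varphi$ extends holomorphically across $q=0$. No limit flag is fixed by $\exp E_{13}$, since its orbit under $\exp(\cc E_{13})$ meets the flag domain.

Passing to the dual representation if necessary, we may assume that the flags include a point of $\pp^2$, and that for some $z$ the limit of this point is moved by $\exp E_{13}$. The point has the form $[w+g_1:g_2:1]$, where $g_1$ and $g_2$ are holomorphic in $(q,z)$ wherever the limit point is moved. An element $\gamma\in\Gamma_\xi$ changes $g_2$ by the $(2,3)$ entry of $\gamma^\sigma$. This entry is not always zero, because $\Gamma_\xi^\sigma$ is not Abelian. So $g_2(0,z)$ is not constant, and
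\begin{equation}\label{jacobian}
d(w+g_1)\wedge dg_2=\big(\partial_zg_2(0,z)+O(q)\big)\,dw\wedge dz\not\equiv0 .
\end{equation}
A horizontal family of full flags moves the point only along the line, which contradicts \eqref{jacobian}. Hence $\varphi$ maps to a ball in $\pp^2$, and the limit point is moved for every $z$ and at every cusp. Then $g_2(0,z)$ is entire with doubly periodic derivative, so $\partial_zg_2(0,z)$ is a nonzero constant.

It follows that $\varphi^*\Omega^1$ descends and extends to a locally free subsheaf $W\subset\Omega^1_X(\log D)$, with equality near $D$. Thus $c_1(W)=\kk-R$ for an effective divisor $R$ disjoint from $D$. In the local coordinates $(qe^{2\pi ig_1},g_2)$ the pulled back metric on $W$ is a Bergman metric, so it is good in the sense of \cite{Mum}. Therefore $c_1(W)^2=3n'$, where $n'=c_2(W)$ is a positive integer.

Suppose $R\neq0$. Put $r=\kk\cdot R>0$ and $r'=c_1(W)\cdot R$. The Schwarz--Pick lemma gives $0\leq r'\leq r$, and we have $r+r'=3(n-n')$. The Hodge index theorem, applied to $\kk\cdot c_1(W)=3n-r=3n'+r'>0$, now yields
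\[
0<\tfrac32(n-n')\leq r\leq 3n-3\sqrt{nn'} .
\]
For $n\leq3$ the only integer solution is $n=3$, $n'=1$, $r=r'=3$. But then $R^2=r-r'=0$ and $K_X\cdot R=3$, while $R^2+K_X\cdot R$ is even.

So $R=0$ and $n'=n$. The map $\varphi$ does not increase lengths and preserves the total volume, hence it is an isometry. Thus $\sigma$ fixes the adjoint traces.
\end{proof}

Since $\Gamma$ is non-uniform, it lies in $\mathrm{PU}(h)(\qq)$ for an isotropic Hermitian form $h$ on $k^3$, where $k$ is imaginary quadratic. Let $\oo$, $\Delta$, $h_k$ and $\psi$ be the ring of integers, the discriminant, the class number and the character of $k$. We determine $k$ by means of Prasad's volume formula, in the manner of \cite{PY} and \cite{Sto}.

The group $\Gamma$ preserves a coherent family of facets $v_p$ in the Bruhat--Tits buildings at the primes $p$. Each $v_p$ can be taken to be a vertex or, if $p$ splits in $k$, a chamber \cite[\S\S1.3, 2.2]{PY}. Let $G\supset\Gamma$ be the stabilizer of this family in $\mathrm{PU}(h)(\qq)$, and let $\Lambda$ be its stabilizer in $\mathrm{SU}(h)(\qq)$.

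For a cusp $\xi$, let $U_\xi$ be the group of unipotent elements of $G$ fixing $\xi$. These elements lift to $\Lambda$. Let $T_\xi$ be the positive generator of the center of $U_\xi$, and let $d_0$ be the index of $[U_\xi,U_\xi]$ in $\langle T_\xi\rangle$. The \emph{width} of $\xi$ is the least $e>0$ with $T_\xi^e\in\Gamma$. Define $f$ by $[U_\xi:\Gamma_\xi]=ef$. Comparing commutators, we get
\begin{equation}\label{def}
d_ie_i=d_0f_i .
\end{equation}

The number $d_0$ is a product of local factors, the one at $p$ being a power of $p$. At a vertex the factor does not depend on $\xi$, and it is $1$ if the vertex is hyperspecial. A chamber has six positions relative to $\xi$. The factor is $1$ for three of them and $p$ for the other three. If $s$ of the $v_p$ are chambers, then strong approximation and the Iwasawa decomposition show that $\Lambda$ has $6^sh_k$ orbits of cusps, $h_k$ for each choice of positions. Their stabilizers are extensions of $\oo^*$ by $U_\xi$.

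Put $\mu_p=(p+1)(p^2+p+1)/6$ if $v_p$ is a chamber, $\mu_p=p^2-p+1$ if $p$ is inert and $v_p$ is not hyperspecial, and $\mu_p=1$ otherwise. By \cite{Pra}, in the form given in \cite[\S\S2.4, 2.5]{PY}, the Euler characteristic of $\Lambda$ is $6^s\frac{|L(-2,\psi)|}{16}\prod\mu_p$. Both $n$ and $I=\sum e_if_i$ are multiplicative in finite covers. Therefore
\begin{equation}\label{volume}
I=\frac{\alpha\, n}{\prod\mu_p},\qquad
\alpha=\frac{16\,h_k}{|\oo^*|\,|L(-2,\psi)|}=\frac{16\pi^2L(1,\psi)}{\Delta^2L(3,\psi)} .
\end{equation}

\begin{lemma}\label{fields}
We have $\Delta\in\{-3,-4\}$. At every unramified prime $v_p$ is a hyperspecial vertex, except possibly when $\Delta=-3$ and $p=2$.
\end{lemma}

\begin{proof}
As $I$ is a positive integer, $\alpha\geq1/3$. We have $L(3,\psi)\geq\zeta(6)/\zeta(3)>0.84$ and $L(1,\psi)\leq2+\log|\Delta|$, which gives $|\Delta|<59$. For $|\Delta|>4$ we also get $\alpha<591\,h_k|\Delta|^{-5/2}$. This excludes $|\Delta|=31,35$, where $h_k\leq3$, and $39\leq|\Delta|<59$, where $h_k\leq5$. The remaining fields are the following.
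\[
\begin{array}{c|cccccccccc}
|\Delta|&3&4&7&8&11&15&19&20&23&24\\ \hline
h_k&1&1&1&1&1&2&1&2&3&2\\
|L(-2,\psi)|&2/9&1/2&16/7&3&6&16&22&30&48&46\\
\alpha&12&8&7/2&8/3&4/3&1&4/11&8/15&1/2&8/23
\end{array}
\]
The numbers $p^2\pm p+1$ are not divisible by $2$, $5$ or $9$. So the numerator of every $\mu_p\neq1,3$ has a prime factor at least $7$, and such a $\mu_p$ can occur only for $\Delta=-7$. The integrality of $I$ excludes $|\Delta|=19,20,24$. For the other fields we use \eqref{def} and $\sum d_i=4n$.

If $|\Delta|=8$ or $11$, then $n=3$, $I$ is $8$ or $4$, and $3\nmid d_0$. No $e_i$ is divisible by $3$, as otherwise $9\mid e_if_i$. Hence $12=\sum d_i\equiv\sum d_ie_i^2=d_0I\pmod 3$, which is false.

If $|\Delta|=15$ or $23$, then $d_0$ is odd. For $|\Delta|=23$ we have $n=2$ and $I=1$, so $d_0=8$, a contradiction. For $|\Delta|=15$ we have $I=n\leq3$. Either all widths are $1$ and $d_0=4$, or there is a single orbit with $(e,f)=(3,1)$ and $d_0=36$. Both are impossible.

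Let $\Delta=-7$. If $v_2$ is a chamber, then $I=n$. Moreover $d_0$ takes two values $a$ and $2a$, and the cusps of each kind contribute $I/2$ to $I$. So $n=2$, there are two orbits with $e=f=1$, and $3a=8$, which is absurd. If $v_2$ is a vertex, then $d_0$ is odd, $n=2$, and $I$ is $1$ or $7$. The case $I=1$ gives $d_0=8$. If $I=7$, then $d_0$ is a power of $7$. For $d_0=1$ we get $\sum d_i\leq7$. For $d_0>1$, either all $d_i$ are divisible by $7$, or there is a single orbit, with $e=7$ and $d_1$ odd. In no case is $\sum d_i=8$.
\end{proof}

\section{The widths of the cusps}\label{widths}

From now on $p\in\{3,2\}$ is the ramified prime, and $\delta=\sqrt\Delta$. We put $\varpi=\sqrt{-3}$ or $\varpi=1+i$ respectively, and $\omega=e^{2\pi i/3}$. The letter $\zeta$ denotes an arbitrary unit of $\oo$.

There are two types of vertices at $p$, and for $\Delta=-3$ there are two types at $2$. Since $h_k=1$, the Iwasawa decomposition shows that the types determine $G$ up to conjugacy. This leaves six groups. We refer to \cite{Tit} for the trees involved. At $p$ every vertex has $p+1$ neighbors. For $\Delta=-3$, a non-hyperspecial vertex at $2$ has three neighbors, all hyperspecial.

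\subsection{Six groups}

Let $m\in\{1,p\}$. Let $b=1$, or $b=2$ and $\Delta=-3$. Consider
\[
h(x)=\mathrm{Tr}_{k/\qq}(x_1\bar x_3/\delta)+b|x_2|^2,\qquad
u(z,t)=\begin{pmatrix}1&-b\delta\bar z&\beta\\0&1&z\\0&0&1\end{pmatrix},
\]
where $z\in k$, $t\in\qq$ and $\beta=t-\frac b2\delta|z|^2$. These matrices preserve $h$, and
\[
u(z,t)\,u(z',t')=u\big(z+z',\ t+t'-\tfrac b2\delta(\bar zz'-z\bar z')\big).
\]
Put $\infty=[1:0:0]$, $\mathbf 0=[0:0:1]$ and $A=\diag(\varpi,1,\bar\varpi^{-1})$. Define $J_1(x)=(-x_3,x_2,x_1)$ and $J_p=AJ_1$. Let $\mathfrak m=\oo$ if $m=1$, and $\mathfrak m=\varpi\oo$ if $m=p$.

\begin{fact}\label{groups}
The six groups can be indexed by the triples $(\Delta,b,m)$ in such a way that $J_m\in G$ and $G_\infty=U\rtimes\{\diag(1,\zeta,1)\}$, where
\[
U=U_\infty=\{u(z,t): z\in\oo,\ \beta\in\mathfrak m\}.
\]
In particular $T=T_\infty=u(0,m)$ and $d_0=b|\Delta|/m$. The group $G$ is transitive on cusps.
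\end{fact}

\begin{proof}
At the primes not dividing $b\Delta$ the lattice $\oo^3$ is self-dual, and we take the vertex it defines. At a prime dividing $b\Delta$, the element $J_1$ reverses the apartment with ends $\mathbf 0,\infty$ and fixes one vertex $v$ on it. The compact group of integral elements of $\mathrm{SU}(h)$ fixes some vertex. The projection of this vertex to the apartment is fixed by $J_1$, so it is $v$. The integral $u(z,t)$ fix the ray from that vertex to $\infty$, hence they fix $v$. Conversely, if $u=u(z,t)$ fixes $v$, then $\tr(uJ_1)=1+\beta$ is integral. Then $b|z|^2=-\mathrm{Tr}(\beta/\delta)$ is integral, and so is $z$. This gives the groups with $m=1$. If $b=2$, the vertex at $2$ is not hyperspecial because $d_0$ is even.

At $p$, the element $A$ translates the apartment by two edges towards $\mathbf 0$. The midpoint $v'$ of $v$ and $Av$ is fixed by $J_p$. Its stabilizer in the group of all $u(z,t)$ has index at most $p$ in that of $v$. As $\tr(uJ_p)=1+\beta/\bar\varpi$, it is the subgroup of index $p$ given by $\varpi\mid\beta$. Replacing $v$ by $v'$ gives the groups with $m=p$. Finally, $\Lambda$ has $h_k=1$ orbits of cusps.
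\end{proof}

Put $\ell=p$ if $b=1$, and $\ell=2$ if $b=2$. Each cusp is an end of the tree at $\ell$. Its \emph{color} is the neighbor of $v_\ell$ in the direction of this end, so there are $\ell+1$ colors. If $\Gamma$ preserves a color, we may replace $v_\ell$ by that neighbor. When $b=2$, this changes $b$ to $1$. When $b=1$, it exchanges $m=1$ and $m=p$, with the following effect on the widths.

\begin{fact}\label{change}
Suppose $\Gamma$ fixes adjacent vertices $v,v'$ at $p$, with $m=1$ and $m=p$ respectively. Let $e,e'$ be the corresponding widths. Then $e=e'$ for the cusps on the side of $v'$, and $e=pe'$ for those on the side of $v$.
\end{fact}

\begin{proof}
For the edge in the previous proof and the cusps $\mathbf 0$ and $\infty$, this follows from $T_\infty=u(0,m)$ and $T_{\mathbf 0}=J_mT_\infty J_m^{-1}$. The ratio $e/e'$ is determined locally at $p$, and the $p$-adic stabilizer of the edge is transitive on the ends on either side.
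\end{proof}

Let $x_e$ be the sum of the $d_i$ over the orbits of width $e$. Lemma \ref{geography} and \eqref{def} give
\begin{equation}\label{system}
\sum x_e=4n,\qquad \sum e^2x_e=d_0I,\qquad d_0\mid ex_e .
\end{equation}
The constants are listed below, together with a subset $S\subset U$ that will be needed shortly.
\[
\begin{array}{c|c|c|c|l}
(\Delta,b,m)&d_0&I&\ell&S\\ \hline
(-3,1,1)&3&12n&3&T^{\pm1},\ u(\zeta,\pm1/2)\\
(-3,1,3)&1&12n&3&u(\zeta,\pm3/2)\\
(-3,2,1)&6&4n&2&T^{\pm1},\ u(\zeta,0)\\
(-3,2,3)&2&4n&2&u(\zeta,0)\\
(-4,1,1)&4&8n&2&T^{\pm1},\ u(\zeta,0)\\
(-4,1,2)&2&8n&2&u(\zeta,\pm1)
\end{array}
\]

\subsection{The graph of cusps}

Call two cusps \emph{adjacent} if they form a $G$-translate of $\{\infty,\mathbf 0\}$. Adjacent cusps have different colors, since $v_\ell$ lies on the apartment joining them. The cusps adjacent to $\infty$ are the points $u\mathbf 0=[\beta:z:1]$ with $u\in U$. Applying $J_m$, we see that $u\mathbf 0$ is adjacent to $\mathbf 0$ whenever $|\beta|^2=m$. This condition holds for all elements of $S$, except for $u(\zeta,0)$ in the case $(-3,2,1)$.

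\begin{fact}\label{graph}
The widths $e,e'$ of adjacent cusps satisfy $mee'\geq5$. The adjacency graph is connected.
\end{fact}

\begin{proof}
The element $T_\infty^eT_{\mathbf 0}^{e'}$ fixes $x_2$, and acts on $(x_1,x_3)$ by a matrix in $\mathrm{SL}_2(\zz)$ of trace $2-mee'$. If $mee'\leq4$, it is elliptic or it is parabolic and not unipotent. This proves the first claim.

For the second we use a Euclidean descent; compare \cite{FP}. For distinct cusps, $\nu(\xi,\xi')=3-\tr(T_\xi T_{\xi'})$ is a $G$-invariant positive integer. If $\xi=u(z,t)\mathbf 0$, direct computation gives $\nu(\mathbf 0,\xi)/\nu(\infty,\xi)=|\beta|^2/m$. Moving $\xi$ by $U$, we can arrange that $|t|\leq m/2$, and that $|z|^2\leq1/3$ if $\Delta=-3$ and $|z|^2\leq1/2$ if $\Delta=-4$. Then $|\beta|^2\leq m^2/4+1/3<m$. So some neighbor $\xi'$ of $\infty$ has $\nu(\xi',\xi)<\nu(\infty,\xi)$, and we conclude by induction.
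\end{proof}

A \emph{cell} is a set of $\ell+1$ pairwise adjacent cusps. In the case $(-3,2,1)$, the $G$-translates of $\{\infty,\mathbf 0,u(\zeta,0)\mathbf 0\}$ also count as cells.

Every cell has one cusp of each color. This needs a proof only for the additional cells. There $G_\infty$ permutes the two colors different from that of $\infty$ through a character $\rho:G_\infty\to\zz/2$, and $\rho(T)=1$. The $u(\zeta,0)$ are conjugate in $G_\infty$, and $u(1,0)u(\omega,0)u(\omega^2,0)=T^3$. Hence $\rho(u(\zeta,0))=1$, as required.

The \emph{density} of a $\Gamma$-invariant set $\mm$ of cusps is the proportion of cosets $\Gamma g\in\Gamma\backslash G$ with $g\infty\in\mm$. The cusps of width $e$ have density $e^2x_e/(d_0I)$. The next lemma is our main tool.

\begin{lemma}\label{color}
Let $\mm$ be a $\Gamma$-invariant set of cusps which meets every cell at most once. Then its density is at most $1/(\ell+1)$. If equality holds, $\mm$ is the set of all cusps of one color, and so $\Gamma$ preserves this color.
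\end{lemma}

\begin{proof}
Identify the neighbors of $\infty$ with $U$. Let $U'\subset U$ be generated by the elements $u^{-1}u'$ such that replacing $u$ by $u'$ turns some cell through $\infty$ into another one. We claim that cells exist and that $[U:U']\leq\ell$.
\begin{itemize}
\item If $\ell=2$, then $S$ generates $U$ and $\{\infty,1,s\}$ is a cell for each $s\in S$. So $U'$ contains all words of even length in $S$.
\item In the case $(-3,1,1)$, the set $\{\infty,T,u(\zeta,\frac12)\}$ is completed to a cell by $1$ and by $u(\zeta,\frac32)$. So $U'$ projects onto $\oo$, and therefore contains $T^3$.
\item In the case $(-3,1,3)$, the set $\{\infty,1,u(\zeta,\frac32)\}$ is completed by $u(-\omega\zeta,\pm\frac32)$ and by $u(-\omega^2\zeta,\frac32)$. So $U'$ contains $T$, and its projection contains $\delta\oo$.
\end{itemize}
This proves the claim.

For any cell $C$, the average of $|gC\cap\mm|$ over $\Gamma\backslash G$ is $\ell+1$ times the density. This gives the inequality. If equality holds, every cell meets $\mm$ exactly once.

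In that case each cusp $\xi$ determines a color $c(\xi)$ such that, among $\xi$ and its neighbors, $\mm$ consists exactly of the cusps of color $c(\xi)$. This is clear if $\xi\in\mm$. Otherwise move $\xi$ to $\infty$. Both the color and membership in $\mm$ are constant on each coset $uU'$. The other $\ell$ cusps of a cell through $\infty$ have distinct colors, so they represent all the cosets. Exactly one of them is in $\mm$, and its color is $c(\xi)$.

Two adjacent cusps lie in a cell of pairwise adjacent cusps, which contains a point of $\mm$. So they have the same $c(\xi)$, and $c(\xi)$ is constant by Fact \ref{graph}.
\end{proof}

\subsection{A tiled surface}

The line $x_2=0$ cuts out a disc in $\mathcal{H}^2$, with coordinate $\tau=x_1/x_3$. Its stabilizer in $G$ acts through the group generated by $\tau\mapsto\tau+m$ and $\tau\mapsto-m/\tau$, since this Hecke group is a maximal Fuchsian group. The translates of the geodesic from $\mathbf 0$ to $\infty$ tile the disc by ideal triangles, squares or hexagons, for $m=1,2,3$.

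Take the disjoint union of the $G$-translates of the disc, divide by $\Gamma$, and fill in the punctures. We obtain a closed oriented tiled surface $\Sigma$, possibly disconnected. Its edges correspond to the $\Gamma$-orbits of adjacent pairs. The discs through $\infty$ are given by $x_2=zx_3$ with $z\in\oo$. Hence the $i$-th orbit of cusps gives $f_i$ vertices of degree $e_i$, and $\Sigma$ has $ex_e/d_0$ vertices of degree $e$. If $V$ is the number of all vertices, then
\begin{equation}\label{euler}
\chi(\Sigma)=V-I/6,\quad V-I/4,\quad V-I/3\qquad\text{for } m=1,2,3 .
\end{equation}

\begin{fact}\label{loops}
There is no loop at a vertex of degree at most $3$. If $m=1$, there is none at a vertex of degree $4$.
\end{fact}

\begin{proof}
After conjugation, a loop at a vertex of degree $e$ gives an element of $\Gamma$ acting as $\tau\mapsto jm-m/\tau$, and we may take $|j|\leq e/2$. For $|j|\leq1$ this element is elliptic. For $m=1$, $e=4$ and $|j|=2$, it shows that a neighbor of $\infty$ has width $1$, against Fact \ref{graph}.
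\end{proof}

\begin{fact}\label{spheres}
Let $m=1$, and let $\Sigma_0$ be a spherical component of $\Sigma$ whose degrees add up to $s$.
\begin{enumerate}
\item We have $12\mid s$. If $s=12$, the degrees are $(3,3,3,3)$, $(2,2,4,4)$, $(1,1,5,5)$, $(1,2,3,6)$, $(1,1,2,8)$ or $(1,1,1,9)$. The fourth and the sixth tilings are those of $\Gamma_0(6)$ and $\Gamma_0(9)$.
\item Suppose at most three vertices of $\Sigma_0$ have degree prime to $p$. Then they belong to a set of pairwise non-adjacent vertices whose degrees add up to $s/(p+1)$.
\end{enumerate}
\end{fact}

\begin{proof}
The fundamental group of the punctured sphere is generated by elements $T_{\xi_j}^{e_j}\in\mathrm{SL}_2(\zz)\subset G$ with product $1$. All $T_{\xi_j}$ map to the same generator of the abelianization $\zz/12$ of $\mathrm{SL}_2(\zz)$, so $12\mid s$. The list for $s=12$ is Beauville's \cite{Bea}.

In (2), reduction modulo $p$ leaves at most three transvections with product $1$. The product of two transvections has trace $2$ only if they fix the same line. So the whole group fixes a point of $\pp^1(\ff_p)$. The cusps which reduce to this point give the required set.
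\end{proof}

\subsection{The solutions of \eqref{system}}

We write $1^22$ for two vertices of degree $1$ and one of degree $2$, and similarly for other lists. All $x_e$ which are not mentioned are zero.

\begin{lemma}\label{gauss}
If $\Delta=-4$, we can choose $G$ with $m=2$ so that all widths are $2$.
\end{lemma}

\begin{proof}
Let $m=1$. As $\Sigma$ has $I/3=8n/3$ triangles, $n=3$. So $\sum x_e=12$, $\sum e^2x_e=96$ and $4\mid ex_e$. Only the widths $1,2,3,4,6,8$ are possible. Reducing modulo $3$ gives $3\mid x_3+x_6$. Since $4\mid x_3$, $2\mid x_6$ and $9x_3+36x_6\leq96$, this forces $x_3=x_6=0$. Then $x_2+5x_4+21x_8=28$, and there are two solutions:
\[
\text{(a)}\ (x_2,x_4)=(8,4),\qquad \text{(b)}\ (x_1,x_2,x_4,x_8)=(8,2,1,1).
\]

In case (a) the cusps of width $2$ have density $1/3$, and no two are adjacent. By Lemma \ref{color} and Fact \ref{change}, we can pass to $m=2$ with all widths equal to $2$.

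In case (b) the vertices are $1^2\,2\,4\,8^2$ and $\chi(\Sigma)=2$, so there is a spherical component. If it has $s=12$, it is $(1,1,2,8)$, and the vertices of degrees $2$ and $4$ lie in different components. If it has $s=24$, these two vertices are non-adjacent by Fact \ref{spheres}(2). With Facts \ref{graph} and \ref{loops}, we see that no two cusps of width at most $4$ are adjacent. These cusps have density $1/3$, so we can pass to $m=2$.

Now let $m=2$. Here $\sum(e^2-4)x_e=0$, and $x_e$ is even for odd $e$. Since $x_1\leq10$, this reduces to $3x_1=5x_3+12x_4$. Then $6\mid x_3$, which forces $x_3=0$ and $x_1=4x_4$. By \eqref{euler}, $\chi(\Sigma)=2n-x_4$, so $x_4$ is even. Either all widths are $2$, or $(x_1,x_2,x_4)=(8,2,2)$.

In the latter case the vertices are $1^42^24^4$. The sum of $4-e$ over the vertices of a component is four times its Euler number. So there are two spheres, each with two vertices of degree $1$ and one of degree $2$. It follows that no two cusps of width at most $2$ are adjacent. These cusps have density $1/3$. Lemma \ref{color} and Fact \ref{change} lead to $m=1$ with widths $2$ and $4$. This is case (a), which is already settled.
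\end{proof}

\begin{lemma}\label{two}
If $\Delta=-3$, we can choose $G$ with $b=1$.
\end{lemma}

\begin{proof}
In the case $(-3,2,3)$ we have $\sum(e^2-1)x_e=4n\leq12$ with $x_3$ even. Thus $n=3$ and $(x_1,x_2)=(8,4)$. The cusps of width $1$ have density $1/3$ and no two are adjacent, so Lemma \ref{color} applies.

In the case $(-3,2,1)$ the surface $\Sigma$ has $4n/3$ triangles, so $n=3$. The degrees add up to $12$, and their reciprocals add up to $\sum x_e/6=2$. Hence $V>2$ and $\chi(\Sigma)>0$. By Fact \ref{spheres}, $\Sigma$ is the tiling $(1,2,3,6)$ of $\Gamma_0(6)$, and all $f_i$ are $1$. In this tiling every triangle has exactly one corner of odd degree. The neighbor of the vertex of degree $1$ has degree $6$, and the neighbors of the vertex of degree $3$ have degrees $2,6,6$.

Let $\mm$ be the set of cusps of odd width, which has density $1/3$. Call a $G$-translate $(\xi,\xi',\xi'')$ of $(\mathbf 0,\infty,u(1,0)\mathbf 0)$ a \emph{path}. To apply Lemma \ref{color}, we must show that no path has both ends in $\mm$.

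Let $\xi'$ have even width, and move it to $\infty$. Let $\mathbf 1_\mm$ be the indicator function of $\mm$. The function $u\mapsto\mathbf 1_\mm(u\mathbf 0)+\rho(u)\in\zz/2$ is invariant under $T$, so it depends only on $z\in\oo$. An element $\gamma\in\Gamma_\infty$ changes it by $\rho(\gamma)$, and $\Gamma_\infty$ projects onto $\oo$. So the function is affine, with a linear part $\eta:\oo\to\zz/2$. If $u\mathbf 0\in\mm$, then $uu(\zeta,0)\mathbf 0\in\mm$ exactly when $\eta(\zeta)=1$. This holds for no unit if $\eta=0$, and for four units otherwise. For $e=2,6$, put $\epsilon_e=0$ or $1$ according as $\eta$ is zero or not at the cusps of width $e$.

Fix $\xi\in\mm$. The number of $\Gamma_\xi$-orbits of paths from $\xi$ to $\mm$ is $4\epsilon_6$ if $\xi$ has width $1$, and $4\epsilon_2+8\epsilon_6$ if it has width $3$. We claim that the number of paths with given ends is divisible by $3$. Since $\Gamma_\xi$ acts freely on the other cusps, this gives $\epsilon_6=\epsilon_2=0$ and finishes the proof.

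For the claim we may take $\xi=\infty$ and $\xi''=[1:1:\delta]$. Choose $u(z_0,t)\in U$ with $z_0=(1-\omega)/\delta$, and put $g=u(z_0,t)\diag(1,\omega,1)$. Then $g\xi''=[y:1:\delta]$ with $y\in1+\delta\oo$. As this point is isotropic, $y\in1+\delta\zz$. After changing $t$ by an integer, $g$ fixes both $\xi$ and $\xi''$, and so it has order $3$. It acts on the $z$-coordinates of the neighbors of $\infty$ by $z\mapsto\omega z+z_0$, which has no fixed point in $\oo$. Hence $g$ permutes the paths from $\xi$ to $\xi''$ freely.
\end{proof}

\begin{lemma}\label{sister}
In the case $(-3,1,1)$, either all widths are $3$, or we can pass to the case $(-3,1,3)$.
\end{lemma}

\begin{proof}
We have $\sum x_e=4n$ and $\sum e^2x_e=36n$, with $3\mid x_e$ when $3\nmid e$. Reducing modulo $9$, we find that $\sum_{3\nmid e}x_e$ is $0$ or $9$. If it is $0$, all widths are at least $3$, hence equal to $3$. If it is $9$, then $n=3$ and
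\[
a_1^2+a_2^2+a_3^2+3(a_4^2+a_5^2+a_6^2)=36 .
\]
Here $a_1,a_2,a_3$ are the widths prime to $3$, each contributing $3$ to $\sum x_e$, and $3a_4,3a_5,3a_6$ are the other widths, each contributing $1$. The four solutions give the vertices
\[
1\,2^43\,6^4,\qquad 1^23^24^46^2,\qquad 1^23^35^5,\qquad 1^33^29^3 .
\]

In the first case the cusps of width at most $2$ have density $1/4$ and no two are adjacent. So Lemma \ref{color} applies.

In the second and third cases $\chi(\Sigma)=4$. There are at least two spheres, and one of them has $s=12$. Fact \ref{spheres}(1) rules out the second case. In the third it forces the spheres to be $1^25^2$ and $3^35^3$, and the latter violates Fact \ref{spheres}(2).

In the last case the cusps of width at most $3$ have density $1/4$. By Lemma \ref{color} and Facts \ref{graph} and \ref{loops}, it is enough to show that the two vertices of degree $3$ are not adjacent. As $\chi(\Sigma)=2$, there is a sphere. If it has $s=36$, we use Fact \ref{spheres}(2). If it has $s=24$, it has six vertices, and the two vertices outside it have degrees $3$ and $9$. Then the vertices of degree $3$ lie in different components.

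If $s=12$, the sphere is the tiling of $\Gamma_0(9)$, in which every third neighbor of the vertex of degree $9$ has degree $1$. Suppose two cusps of width $3$ are adjacent. The third corner of a triangle containing them has width $9$, and we move it to $\infty$. The two cusps become $u\mathbf 0$ and $uT\mathbf 0$, with $u=u(z,t)$.

Since $x_9=1$, there is one orbit of width $9$, and it has $f=3$. Its three vertices correspond to the cosets of a subgroup of index $3$ in $\oo$. One coset belongs to the sphere, and $z$ lies in another. The units represent both nonzero cosets, so $z+\zeta$ lies in the coset of the sphere for some $\zeta$. One of the three consecutive cusps $uu(\zeta,t')\mathbf 0$, with $t'=-\frac12,\frac12,\frac32$, then has width $1$. It is adjacent to $u\mathbf 0$ or to $uT\mathbf 0$, which contradicts Fact \ref{graph}.
\end{proof}

The outcome of this section is the following.

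\begin{proposition}\label{types}
The group $G$ can be chosen so that $\Gamma$ is of one of four types:
\begin{itemize}
\item[(I)] $(\Delta,b,m)=(-3,1,1)$, and all widths are $3$;
\item[(II)] $(\Delta,b,m)=(-4,1,2)$, and all widths are $2$;
\item[(III)] $(\Delta,b,m)=(-3,1,3)$, $n=3$, and $(x_1,x_2)=(4,8)$;
\item[(IV)] $(\Delta,b,m)=(-3,1,3)$, $n=3$, and $(x_1,x_2,x_4)=(8,3,1)$.
\end{itemize}
\end{proposition}

\begin{proof}
By the three lemmas above, only the case $(-3,1,3)$ is left. There
\[
3x_2+8x_3+15x_4+24x_5=8n .
\]
Besides (III) and (IV), the solutions are $(x_1,x_5)=(11,1)$ and $(x_1,x_3)=(3n,n)$. No two cusps of width $1$ are adjacent. In the first solution they have density $11/36>1/4$, against Lemma \ref{color}. In the second they have density $1/4$, and Lemma \ref{color} and Fact \ref{change} lead to (I).
\end{proof}

\section{The case $\kappa\neq0$}\label{nonzero}

In this section $(\Delta,b,m)=(-3,1,3)$. By Fact \ref{graph}, $G$ is generated by $G_\infty$ and $J_3$, so it preserves the unimodular lattice $\delta\oo\oplus\oo\oplus\oo$. Its Euler characteristic is $n/(6I)=1/72$. Thus $G$ is the Picard modular group $\mathrm{PU}(2,1;\oo)$, which has the same covolume \cite{FP}. We write matrices in the obvious basis of this lattice.

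We need the classical description of the principal congruence subgroup $G(\delta)$, see \cite[Ch.~I]{Hol1} and \cite{DM}. The quotient $\mathcal{H}^2/G(\delta)$ is $\pp^2$ minus four points in general position, and its toroidal compactification is the blow up of these points. The quotient map is branched, with order $3$, exactly along the six lines joining them. The group $G/G(\delta)=S_4$ acts by permuting the points.

Consider the pencil of conics through the four points. Its three singular members consist of the six lines. Let $N_1$ be the subgroup generated by all $T_\xi$. It is the image in $G(\delta)$ of the fundamental group of a general conic minus the four points. So $N_1$ is generated by four of the $T_\xi$, say $T_1,\dots,T_4$, with $T_1T_2T_3T_4=1$. The products $T_1T_2$ and $T_2T_3$ are vanishing cycles at nodes of singular conics, where the local group is $(\zz/3)^2$. Hence $(T_1T_2)^3=(T_2T_3)^3=1$.

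The quotient $G(\delta)/N_1$ is the orbifold fundamental group of the base of the pencil, namely the triangle group $\Theta(3,3,3)$. The group $S_4$ acts on the base through $S_3$. Therefore
\begin{equation}\label{fiberproduct}
G/N_1\cong\Theta(2,3,6)\times_{S_3}S_4 .
\end{equation}

\begin{lemma}\label{four}
If $\Gamma$ is of type (III), then $X$ is ruled over an elliptic curve. Type (IV) does not occur.
\end{lemma}

\begin{proof}
Since $N_1\subset G(\delta)$, the group $\Gamma\cap G(\delta)$ defines an \'etale cover $X'\to X$. The pencil induces a map $X'\to\pp^1$ with three fibers divisible by $3$. By the Hurwitz formula this map contracts every rational curve.

The components of its general fibers are the covers of a conic given by the action of $T_1,\dots,T_4$ on $\Gamma\backslash G$. Each $T_j$ has $[G:\Gamma]\,V/I$ cycles. So the Euler number of such a component is a positive multiple of $4V/I-2$. In type (III) we have $V/I=20/36$, so the components are rational and $X$ is ruled. The base is elliptic by Lemma \ref{geography}.

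In type (IV) we have $V/I=18/36$, so the components are elliptic and $X$ is not ruled. By Lemma \ref{geography}, $X$ contains exactly three rational curves $C_j$, and $K_X\equiv\sum k_jC_j$ with $k_j\geq1$. On the other hand $\chi(\Sigma)=6$, so $\Sigma$ has at least three spherical components. These must be the normalizations of the $C_j$.

If the $j$-th sphere has $V_j$ vertices, proportionality for totally geodesic curves gives $\kk\cdot C_j=\frac32(V_j-2)$. This is a positive integer, hence at least $3$. As $\kk\cdot K_X=9$, all $V_j$ equal $4$. By \eqref{euler} the four degrees add up to $6$, so none of them is $4$. A boundary curve $D_i$ of width $4$ therefore misses all the $C_j$. This contradicts $K_X\cdot D_i=d_i>0$.
\end{proof}

\begin{proposition}\label{ruled}
There is exactly one lattice of type (III) up to conjugacy. It is the image in $G$ of the group of matrices which are upper unitriangular modulo $2\sqrt{-3}$. Its boundary curves have self-intersections $-1,-2,-3,-6$.
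\end{proposition}

\begin{proof}
We first prove uniqueness. Let $N_2$ be generated by all $T_\xi^2$, and let $N$ be generated by the centers of the groups $\Gamma_\xi$. Then $N_2\subset N\subset N_1$, and $\Gamma/N=\pi_1(X)\cong\zz^2$ by Lemma \ref{four}.

The relations among the $T_j$ show that $N_1/N_2$ is a quotient of $(\zz/3)^2\rtimes\{\pm1\}$. So it has at most nine involutions, all conjugate. Sending $\xi$ to the class of $T_\xi$ is a $G$-equivariant map onto this set of involutions. The cusps of width $1$ have density $1/9$. Hence there are nine involutions, and $N/N_2$ is generated by one of them.

Thus $N$ is determined up to conjugacy. Its normalizer $G'$ in $G$ has index $9$, and satisfies $G'\cap N_1=N$ and $G'N_1=G$. So $G'/N$ is the group \eqref{fiberproduct}. Since $[G:\Gamma]=216$, the subgroup $\Gamma/N$ has index $24$ in it.

Being isomorphic to $\zz^2$, the group $\Gamma/N$ meets the Klein four group trivially. It maps onto an Abelian subgroup of index $6$ in $\Theta(2,3,6)$, which must be the full group of translations. The translations map onto $A_3\subset S_3$. So $\Gamma/N$ is the graph of a lift to $A_4$ of a given surjection $\zz^2\to A_3$. The image of such a lift is Abelian, hence a Sylow $3$-subgroup, and it determines the lift. The four Sylow $3$-subgroups are conjugate under the Klein four group. This proves uniqueness.

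Now let $\Gamma$ be the congruence group in the statement. By strong approximation, and because the determinant maps onto $\oo^*$, the unitary group of the lattice surjects onto $\mathrm U_3(\ff_2)\times\mathrm O_3(\ff_3)$. These two groups have orders $648$ and $48$, and their unitriangular subgroups have orders $8$ and $3$. Taking the six scalars into account, we get $[G:\Gamma]=216$.

If a matrix in the congruence group is elliptic or parabolic, its eigenvalues are roots of unity by Kronecker's theorem. They are congruent to $1$ modulo primes over $2$ and over $3$, so they equal $1$. Thus $\Gamma$ defines a toroidal compactification with $n=3$. All widths are at most $2$, so \eqref{system} shows that $\Gamma$ is of type (III).

Finally, the group of matrices which are triangular modulo $2\delta$ has four orbits of cusps, with $ef=1,3,8,24$. It is generated by $\Gamma$ and the stabilizer of any one cusp, so $\Gamma$ has the same orbits. Their widths are $1,1,2,2$, and \eqref{def} gives $d_i=1,3,2,6$.
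\end{proof}

\section{The case $\kappa=0$}\label{zero}

It remains to count the lattices of types (I) and (II). In both cases put
\[
\Xi=\{(x,y)\in\oo^2: x\equiv y \bmod\varpi\},
\]
and consider the following arrangement of lines in $\cc^2$:
\begin{itemize}
\item[(I)] the $\Xi$-translates of $y=0$, $y=x$, $y=\omega x$ and $y=\omega^2x$;
\item[(II)] the lines on which one of the six forms $x$, $y$, $(y-\zeta x)/\varpi$ takes a constant value in $\varpi^{-1}+\oo$.
\end{itemize}
The multiple points are quadruple. They form the set $\Xi$ in case (I), and the set $\varpi^{-1}\Xi\setminus\Xi$ in case (II). Let $\widetilde X$ be the blow up of $\cc^2$ at these points, and let $\widetilde D$ be the strict transform of the arrangement.

The pair $(\widetilde X,\widetilde D)/\Xi$ is a toroidal compactification with Euler number $n_0=1$ or $n_0=3$ respectively. In case (I) it is Hirzebruch's example \cite{Hir}. In case (II) its \'etale double cover defined by $\varpi\oo^2$ is Holzapfel's example \cite{Hol2}. In both cases one can also apply the criterion of \cite{TY}.

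By Proposition \ref{types}, these two examples are of types (I) and (II), as one sees from their Euler numbers and from the complex multiplication of their boundary curves. Let $\mathcal A$ be the group of complex affine symmetries of the arrangement.

\begin{lemma}\label{affine}
The toroidal compactifications of type (I), respectively (II), are the quotients $(\widetilde X,\widetilde D)/\Pi$, where $\Pi\subset\mathcal A$ is torsion free and of finite index. Two quotients are isomorphic if and only if the subgroups are conjugate in $\mathcal A$.
\end{lemma}

\begin{proof}
Two lattices of the same type lie in the same $G$ and have the same widths. So their intersection defines a common finite \'etale cover of the two pairs. Hence $(X,D)$ has a Galois \'etale cover $(\widetilde X,\widetilde D)/\Xi'$ with $\Xi'\subset\Xi$. Isomorphisms between blown up Abelian surfaces are induced by affine maps. This gives $\Pi$, and also the last assertion.

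An affine map of finite order has a fixed point on $\cc^2$, and therefore on $\widetilde X$. So $\Pi$ acts freely exactly when it is torsion free. In that case the quotient is a free finite quotient of a toroidal compactification. It is again a toroidal compactification, because a parabolic element with nontrivial rotational part would fix a point of the boundary. It has Kodaira dimension zero and the same field $k$, so by Lemma \ref{four} it has the same type.
\end{proof}

\begin{fact}\label{holonomy}
We have $\mathcal A=\Xi\rtimes W$, where $W/\oo^*$ is $A_4$ in case (I) and $S_4$ in case (II). The linear part $H$ of $\Pi$ is trivial, or it is conjugate to the group generated by exactly one of
\[
\text{(I)}\ \diag(1,\omega),\ \diag(\omega,1);\qquad \text{(II)}\ \diag(1,-1),\ \diag(1,i).
\]
In each of these four cases, the normalizer of $H$ in $W$ is the group of diagonal automorphisms of $\Xi$.
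\end{fact}

\begin{proof}
The translations in $\mathcal A$ form the lattice $\Xi$. A symmetry preserves the multiple points. In case (II) these are three of the four cosets of $\Xi$ in $\varpi^{-1}\Xi$, so it also preserves the fourth. Hence $\mathcal A=\Xi\rtimes W$, where $W$ consists of the automorphisms of $\Xi$ which permute the directions of the lines.

The directions are the vertices of a regular tetrahedron or octahedron in $\pp^1$, and $W$ induces all rotations of this solid. In case (I) it contains $\diag(1,\omega)$ and $\iota(x,y)=\delta^{-1}(x+2y,x-y)$. In case (II) it contains $\diag(1,i)$ and the reflection $(x,y)\mapsto(x,y)+\frac{i-1}2(y-x)(-1,1)$.

An element of $H$ without eigenvalue $1$ would give an element of $\Pi$ with a fixed point. So all nontrivial elements of $H$ are reflections, the determinant is injective on $H$, and $H$ is cyclic.

In case (I), $\iota$ has eigenvalues $\pm i$, so no reflection lies over an involution of $A_4$. The two groups listed are not conjugate, since only the first has its mirror in the arrangement. In case (II), no reflection lies over a rotation of order $3$, because its determinant would not be in $\oo$. None lies over a half turn about an edge either, because $(x,y)\mapsto(y,ix)$ has eigenvalues $\pm\sqrt i$. This gives the list. An element normalizing $H$ preserves both eigenlines, and the diagonal automorphisms of $\Xi$ all lie in $W$.
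\end{proof}

The minimal model $\cc^2/\Pi$ is Abelian if $H$ is trivial, and bi-elliptic otherwise.

\begin{lemma}\label{abelian}
For $n=1,2,3$, there are $1,2,4$ compactifications of type (I) and $0,0,1$ of type (II) with Abelian minimal model.
\end{lemma}

\begin{proof}
We count the $W$-orbits of subgroups of index $n/n_0$ in $\Xi$. Only type (I) with $n=2,3$ needs an argument.

Modulo $\oo^*$, the subgroups of index $2$ correspond to the five lines in $\Xi/2\Xi\cong\ff_4^2$. The four directions of the arrangement reduce to four of these lines, and they form one orbit. So there are two orbits.

Modulo $\oo^*=(\oo/3)^*$, the subgroups of index $3$ correspond to the nonzero $\oo$-linear maps $\Xi\to\oo/3$ up to units. These form the set $\pp^1(\oo/\delta)\sqcup\pp^1(\oo/3)$. The four directions reduce to the four points of $\pp^1(\oo/\delta)$, which thus form one orbit. The stabilizer in $A_4$ of one of them has order $3$. It fixes one of the three points of $\pp^1(\oo/3)$ above it, namely the direction itself, and hence it fixes all three. So $\pp^1(\oo/3)$ has three orbits, and the total is four.
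\end{proof}

\begin{lemma}\label{bielliptic}
For $n=1,2,3$, there are $4,8,18$ compactifications of type (I) and $0,0,5$ of type (II) with bi-elliptic minimal model.
\end{lemma}

\begin{proof}
For fixed $H$, we count the groups $\Pi$ up to conjugation by $\Xi$ and by its diagonal automorphisms. Exchanging $x$ and $y$ preserves $\Xi$, so in type (I) the two choices of $H$ give the same count. We may then assume $H=\diag(1,C_r)$, where $C_r$ is the group of $r$-th roots of unity.

Let $P\subset\oo$ be the lattice by which $\Pi$ translates $x$. The group $\Pi$ is torsion free exactly when its elements fixing $x$ are translations. These translate $y$ by a $C_r$-stable lattice $Q\subset\varpi\oo$. So $\Pi$ consists of the maps
\[
(x,y)\mapsto(x+a,\ \lambda(a)y+a'),\qquad a\in P,\quad a'\equiv s(a)\bmod Q .
\]
Here $\lambda:P\to C_r$ is a surjective character, and $s:P\to\oo/Q$ satisfies
\[
s(a_1+a_2)=s(a_1)+\lambda(a_1)s(a_2),\qquad s(a)\equiv a\bmod\varpi .
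\]
Conversely, such data define a torsion free $\Pi$, and $n=n_0[\oo:P][\varpi\oo:Q]$.

Suppose first that $Q=\varpi\oo$. Then $s(a)=a$ is the only choice, and it is a cocycle because all elements of $C_r$ are $1$ modulo $\varpi$. We must count the pairs $(P,\lambda)$ modulo $\oo^*$.

In type (II) we have $n=3$ and $P=\oo$. The three characters of order $2$ form two orbits. The twelve of order $4$ form three free orbits. This gives $5$ classes.

In type (I) each $P$ has eight characters of order $3$. If $P$ is $\oo$ or $\delta\oo$, they form two orbits, of sizes $2$ and $6$. The three subgroups of index $2$ are permuted cyclically by $\omega$, and so are the three remaining subgroups of index $3$. Each of these two triples gives $24/6=4$ orbits. We obtain $2,4,6$ classes for $n=1,2,3$.

The only other possibility is type (I) with $Q=3\oo$, $P=\oo$ and $n=3$. The cocycle condition gives $(1-\lambda(a_1))s(a_2)=(1-\lambda(a_2))s(a_1)$. Hence $\delta s(a)=0$ in $\oo/3$ for all $a\in\ker\lambda$, and so $\ker\lambda=\delta\oo$. Conjugating by $-1$ if necessary, we may assume $\lambda(1)=\omega$.

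The cocycles are then given by an arbitrary value $s(1)\equiv1\bmod\delta$ and by $s(\omega-1)=\epsilon(\omega-1)$, with $\epsilon\in\{0,\pm1\}$. Conjugation by the translation $(1,1)$ permutes the three values of $s(1)$ cyclically. The translation subgroup of $\Pi$ is
\[
\{(a,a'):a\in\delta\oo,\ a'\equiv\epsilon a\bmod3\}.
\]
It is preserved by all diagonal automorphisms $\pm\diag(\omega^j,\omega^{j'})$ of $\Xi$. So $\epsilon$ is an invariant, and we get three more classes.

Each choice of $H$ in type (I) thus gives $2,4,9$ classes, and there are two choices.
\end{proof}

\section{Proof of the main theorem and conclusions}

\begin{proof}[Proof of Theorem \ref{primo}]
By Proposition \ref{types} and Lemma \ref{four}, a toroidal compactification with $\overline{c}_2\leq3$ is of type (I), (II) or (III). The types exclude each other: (II) is the only one with $k=\qq(i)$, and (III) is the only one with $\kappa(X)=-\infty$. Proposition \ref{ruled} gives the ruled surface, and Lemmas \ref{abelian} and \ref{bielliptic} give the other two columns of the table.
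\end{proof}

\begin{proof}[Proof of Theorem \ref{secondo}]
Arithmeticity is Proposition \ref{arithmetic}, and there are $1+5$ lattices of type (II). Pairs of the same type have a common \'etale cover, while $k$ and $\kappa(X)$ do not change under such covers. In types (I) and (II) the group $H$ fixes one of the directions of the arrangement. So $\Pi$ is not transitive on the lines, and $D$ is disconnected. In type (III) the divisor $D$ has four components.
\end{proof}

By Theorem \ref{secondo}, a one-cusped complex hyperbolic surface with a smooth toroidal compactification has Euler number at least four. The bound noted by Deraux and Stover \cite{DeS} is two, and their smallest example has Euler number six.

Our classification stops where the equality $\chi(\oo_X)=0$ ceases to be automatic. For $\overline{c}_2=4$ there are toroidal compactifications of general type, namely the surfaces with $p_g=q=2$ and $K^2=8$ of Polizzi, Rito and Roulleau \cite{PRR}. We do not classify that case. We also leave open whether every toroidal compactification with $\chi(\oo_X)=0$, of any volume, has a finite \'etale cover in common with one of the surfaces in Theorem \ref{primo}.

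\end{document}
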